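\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}

\title{A sharp threshold in the Erd\H{o}s--Szekeres theorem for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\c{C}i\c{c}eksiz, Jin, R\"aty and Tomon proved that every $64n^4\times 2^{n^{4+o(1)}}$ real matrix has a monotone $n\times n$ submatrix. We reduce both sides, and our number of rows is asymptotically optimal. Let $q$ be the least power of $2$ that is at least $n$, and fix $\eps>0$. Every $(1+\eps)n^2q\times 2^{n^{3+o(1)}}$ matrix has a monotone $n\times n$ submatrix, while some $(1-\eps)n^2q\times 2^{2^{n^{1-o(1)}}}$ matrix has none.

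We also locate the corresponding transition from doubly to singly exponential growth for row-monotone and for lex-monotone submatrices. It takes place at $(1+o(1))nq$ and at $(1+o(1))n^4q$ rows, respectively.
\end{abstract}

\section{Introduction}

By the theorem of Erd\H{o}s and Szekeres \cite{ESz}, among any $(n-1)^2+1$ real numbers written in a sequence one finds $n$ that form a monotone subsequence, and $(n-1)^2$ numbers are not enough. Fishburn and Graham \cite{FG} extended this theorem to arrays of any dimension. We are concerned with dimension two. A matrix is \emph{row-monotone} if its rows are all increasing or all decreasing, and it is \emph{monotone} if both it and its transpose are row-monotone. Let $M_2(n)$ be the least $N$ for which every $N\times N$ matrix has a monotone $n\times n$ submatrix.

Fishburn and Graham proved that $M_2(n)\geq n^{n/2}$, and gave an upper bound of tower type. Buci\'c, Sudakov and Tran \cite{BST} obtained a doubly exponential bound, which was refined by Lichev \cite{L}. For doubly exponential bounds in higher dimensions, see \cite{GKS,M}. The main theorem of \c{C}i\c{c}eksiz, Jin, R\"aty and Tomon \cite{CJRT} is the singly exponential bound $M_2(n)\leq 2^{O(n^4(\log n)^2)}$.

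The last two steps were both proved in a stronger form, in which the number of rows is only polynomial. A monotone $n\times n$ submatrix is found in every matrix of size
\[
4n^2\times (2n)^{2^{2n}}\quad\text{\cite[Section 2]{BST}},
\qquad\text{or}\qquad
64n^4\times 2^{O(n^4(\log n)^2)}\quad\text{\cite[Theorem 5.1]{CJRT}}.
\]
This raises the question of how many rows the exponential theorem really needs. We answer it asymptotically, and lower the number of columns at the same time. Throughout, $n\geq 3$, logarithms have base $2$, and
\[
s=\lceil \log n\rceil,\qquad q=2^s.
\]
Thus $n\leq q<2n$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all $0<\eps\leq 1$. If
\[
R\geq (1+\eps)(n-1)^2q\qquad\text{and}\qquad N\geq 2^{c\eps^{-4}n^3(\log n)^6},
\]
then every $R\times N$ matrix has a monotone $n\times n$ submatrix. In particular, $(n-1)^2q+1$ rows and $2^{n^{O(1)}}$ columns suffice.
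\end{theorem}

We deduce this from a statement about row-monotone submatrices. In \cite{CJRT} it is shown that $8n^2$ rows and $2^{O(n^4(\log n)^2)}$ columns force a row-monotone $n\times n$ submatrix. In the next theorem, the exponent is linear in the number of rows rather than quadratic.

\begin{theorem}\label{thm:row}
There is a constant $c>0$ such that the following holds for all $0<\eps\leq 1$ and $K\geq 1$. If $N\geq 2^{c\eps^{-4}K(\log n)^6}$, then every $K\times N$ matrix has a row-monotone submatrix with $n$ columns and more than $K/((1+\eps)q)$ rows.
\end{theorem}

So $(1+\eps)(n-1)q$ rows and $2^{O(\eps^{-4}n^2(\log n)^6)}$ columns force a row-monotone $n\times n$ submatrix.

Fishburn and Graham also studied a stronger notion. A matrix with distinct entries is \emph{lex-monotone} if, after possibly reversing the order of its rows, reversing the order of its columns, and transposing it, its entries increase when read row by row.

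\begin{theorem}\label{thm:lex}
There is a constant $c>0$ such that every matrix with distinct entries, $(n-1)^4q+1$ rows and at least $2^{n^c}$ columns has a lex-monotone $n\times n$ submatrix.
\end{theorem}

In all three theorems the number of rows is asymptotically best possible. With slightly fewer rows, a doubly exponential number of columns is needed.

\begin{theorem}\label{thm:lower}
Let $0<\eps<1$, $R_0=\lfloor(1-\eps)nq\rfloor$ and $T=\lfloor 2^{\eps^2n/(2s)}\rfloor$. There are matrices with distinct entries and $2^T$ columns that have
\begin{itemize}
\item[(i)] $R_0$ rows and no row-monotone $n\times n$ submatrix;
\item[(ii)] $(n-1)R_0$ rows and no monotone $n\times n$ submatrix;
\item[(iii)] $(n-1)^3R_0$ rows and no lex-monotone $n\times n$ submatrix.
\end{itemize}
\end{theorem}

Part (i) sharpens the result of \cite{CJRT}, where the number of rows is $n^2/6$. Together with the bound from \cite{BST}, part (ii) shows that for fixed $\eps$ and $4n^2\leq R\leq(1-\eps)n^2q$, the least number of columns forcing a monotone $n\times n$ submatrix is $2^{2^{n^{1+o(1)}}}$. At $R=(1+\eps)n^2q$ it has dropped to at most $2^{n^{3+o(1)}}$. The threshold is not asymptotic to a constant multiple of $n^3$, since it roughly doubles when $n$ passes from $2^k$ to $2^k+1$.

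We do not determine the number of columns above the threshold. If $RN\leq n!$, then the expected number of row-monotone $n\times n$ submatrices of a randomly ordered $R\times N$ matrix is at most $2\binom Rn\binom Nn(n!)^{-n}<1$. So with polynomially many rows, at least $n^{(1-o(1))n}$ columns are needed. We were unable to decide whether $n^{O(n)}$ columns suffice.

Section \ref{sec:prelim} introduces layered matrices and proves two bipartite Ramsey lemmas. The constructions are given in Section \ref{sec:lower}. Theorems \ref{thm:row}, \ref{thm:main} and \ref{thm:lex} are proved in Sections \ref{sec:row}, \ref{sec:main} and \ref{sec:lex}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. In the upper bounds we assume that all entries are distinct. For (row-)monotonicity in the weak sense, the general case follows by a small perturbation.

If $r$ is a row and $P$ is a nonempty set of columns, the \emph{range} $I_r(P)$ is the smallest closed interval containing the entries of row $r$ in the columns of $P$.

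\subsection{Layered matrices}

The following structure is the one used in \cite{CJRT}, where it is described by a labelled binary tree.

\begin{definition}
Let $A$ be a matrix whose columns are numbered $0,1,\dots,2^T-1$ from left to right. We call $A$ \emph{layered of height $T$} if there are signs $\sigma(r,i)\in\{-1,1\}$, for each row $r$ and each $0\leq i<T$, with the following property. Whenever $u<u'$ and the most significant binary digit in which $u$ and $u'$ differ is that of $2^i$, the difference $A(r,u')-A(r,u)$ has sign $\sigma(r,i)$. We call $\sigma$ the \emph{sign matrix} of $A$.
\end{definition}

A \emph{block of height $h$} in such a matrix is a set of columns of the form $\{a2^h,\dots,(a+1)2^h-1\}$. In any given row, two distinct blocks of the same height have disjoint ranges.

The next claim is also implicit in \cite{CJRT}.

\begin{claim}\label{claim:signs}
Let $A$ be layered with sign matrix $\sigma$, and let $U$ be a nonempty set of rows. Then $A$ has a row-monotone submatrix with row set $U$ and $n$ columns if and only if $\sigma$ has a constant submatrix with row set $U$ and $s$ columns.
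\end{claim}

\begin{proof}
Suppose that $\sigma$ is constant on $U\times D$, where $|D|=s$. The $2^s\geq n$ columns whose binary digits vanish outside $D$ form a row-monotone submatrix with $U$.

Conversely, suppose that $U\times C$ is row-monotone and $|C|=n$. Let $D$ be the set of positions that occur as the most significant difference of two members of $C$. Then $\sigma$ is constant on $U\times D$. The members of $C$ are distinguished by their digits in $D$, so $2^{|D|}\geq n$, that is, $|D|\geq s$.
\end{proof}

\subsection{Bipartite Ramsey problem}

We need versions of the two Ramsey lemmas of \cite{CJRT} that lose no constant factor.

\begin{lemma}\label{lemma:upper}
Let $T\geq 2s^2$ be even. Every $K\times T$ matrix with entries $\pm1$ has a constant submatrix with $s$ columns and at least $(1-s^2/T)K/q$ rows.
\end{lemma}

\begin{proof}
Choose a set $D$ of $s$ columns and a sign $\tau$, uniformly and independently. Consider a row with $a$ entries equal to $1$. By convexity, the probability that all of its entries in $D$ equal $\tau$ is
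\[
\frac{\binom as+\binom{T-a}{s}}{2\binom Ts}
\geq\frac{\binom{T/2}{s}}{\binom Ts}
\geq \prod_{i=0}^{s-1}\frac12\Big(1-\frac{2i}{T}\Big)
\geq\frac1q\Big(1-\frac{s^2}{T}\Big).
\]
Summing over the rows proves the lemma.
\end{proof}

\begin{lemma}\label{lemma:lower}
For $R_0$ and $T$ as in Theorem \ref{thm:lower}, there is an $R_0\times T$ matrix with entries $\pm1$ and no constant $n\times s$ submatrix.
\end{lemma}

\begin{proof}
Choose the entries uniformly and independently. Fix $s$ columns and a sign. The number of rows having this sign in all $s$ columns is binomial, with mean $R_0/q\leq(1-\eps)n$. By Chernoff's bound, it is at least $n$ with probability at most
\[
\big((1-\eps)e^{\eps}\big)^n\leq e^{-\eps^2n/2}.
\]
As $s\geq2$, the columns and the sign can be chosen in $2\binom Ts\leq T^s\leq 2^{\eps^2n/2}$ ways. Hence a constant $n\times s$ submatrix appears with probability less than $1$.
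\end{proof}

\section{Lower bounds --- Proof of Theorem \ref{thm:lower}}\label{sec:lower}

For (i) we use the construction of \cite{CJRT}, with Lemma \ref{lemma:lower} as its input. For (ii) and (iii) we combine it with the extremal sequences for the Erd\H{o}s--Szekeres theorem.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Let $\sigma$ be given by Lemma \ref{lemma:lower}, with its columns numbered from $0$. For $\beta\in[R_0]$ and $u=\sum_{i<T}u_i2^i$ with $u_i\in\{0,1\}$, put
\[
B(\beta,u)=\beta\, 2^{T+1}+\sum_{i<T}\sigma(\beta,i)\,u_i2^i .
\]
Since $2^i>\sum_{j<i}2^j$, the entries of $B$ are distinct and $B$ is layered with sign matrix $\sigma$. By Claim \ref{claim:signs}, it has no row-monotone $n\times n$ submatrix. Note also that every entry of row $\beta$ is less than every entry of row $\beta+1$.

\medskip
(ii) Index the rows by the pairs $(\alpha,\beta)\in[n-1]\times[R_0]$, in lexicographic order. Put
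\[
B'((\alpha,\beta),u)=B(\beta,u)-\alpha W,
\]
where $W$ is an integer exceeding all differences of entries of $B$. In any column, two entries from rows with the same $\alpha$ form an increasing pair, and two entries from rows with different $\alpha$ form a decreasing pair.

Suppose that $B'$ has a monotone $n\times n$ submatrix. If its columns decrease, then its $n$ rows have distinct values of $\alpha$, which is impossible. If its columns increase, then its rows all have the same $\alpha$. It is then a translate of a row-monotone $n\times n$ submatrix of $B$, contradicting (i).

\medskip
(iii) Let $\pi(1),\dots,\pi((n-1)^2)$ be distinct numbers in $(0,1)$ with no monotone subsequence of length $n$. Replace each row $r$ of $B'$ by a \emph{group} of $(n-1)^2$ consecutive rows $(r,\gamma)$, and put
\[
B''((r,\gamma),u)=B'(r,u)+\pi(\gamma).
\]
The entries of $B'$ are distinct integers, and distinct rows of $B'$ have disjoint ranges. So on any set of at least two columns, two rows of $B''$ have intersecting ranges if and only if they belong to the same group.

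In a lex-monotone $n\times n$ matrix, the ranges of the rows are either pairwise disjoint or pairwise intersecting. Hence the rows of such a submatrix of $B''$ lie in distinct groups, or all lie in one group. In the first case we obtain a monotone $n\times n$ submatrix of $B'$, contradicting (ii). In the second case, any one column gives a monotone subsequence of $\pi$ of length $n$, again a contradiction.
\end{proof}

\section{Upper bound for row-monotone matrices --- Proof of Theorem \ref{thm:row}}\label{sec:row}

The method of \cite{CJRT} finds a layered submatrix of height $T$ in every $K\times 2^{O(K^2T)}$ matrix. It first builds a deep binary tree from the top down, and then makes the labels on each level agree. We work from the bottom up instead, and allow a few rows to be discarded. This makes the exponent linear in $K$. The partition in the proof is a variant of the $k$-d tree of Bentley \cite{B}.

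\begin{lemma}\label{lemma:layered}
Let $K,T$ be positive integers and $0<\delta\leq1$. If $N\geq 2^{18KT^3/\delta}$, then every $K\times N$ matrix has a layered submatrix of height $T$ with at least $(1-\delta)K$ rows.
\end{lemma}

\begin{proof}
Let $b=\lceil 2T(T+3)/\delta\rceil$ and $L=2^b$. Then $8T\leq b\leq 9T^2/\delta$, so $N\geq L^{2KT}$. We prove the following by induction on $j=0,\dots,T$: any $L^{2Kj}$ columns contain a layered submatrix of height $j$ that omits at most $j\delta K/T$ rows. For $j=0$, a single column works.

Let $j<T$, and take $L^{2K(j+1)}$ columns. First cut them into $L^K$ equal \emph{segments} of consecutive columns. Then refine this partition in $K$ rounds. In round $r$, sort each current part by the entries of row $r$, and cut it into $L$ equal pieces. The $L$ pieces of a part have disjoint ranges in row $r$. We end with $L^{2K}$ \emph{cells}, each consisting of $L^{2Kj}$ columns.

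In each cell, fix a layered submatrix given by the induction hypothesis. The \emph{type} of the cell consists of the row set and the sign matrix of this submatrix. There are at most $(2^j+1)^K\leq 2^{KT}$ types.

Let $P$ and $P'$ be independent, uniformly random cells. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:type}
\Pr(P\text{ and }P'\text{ have the same type})\geq 2^{-KT}.
\end{equation}
Also,
\begin{equation}\label{eq:segment}
\Pr(P\text{ and }P'\text{ lie in the same segment})=L^{-K}<2^{-KT-1}.
\end{equation}

Next we show that the ranges of $P$ and $P'$ rarely meet in many rows. Fix $P$, let $\theta_r$ be the left endpoint of $I_r(P)$, and fix a set $U$ of rows. We can generate $P'$ by choosing a random segment, and then choosing one of the $L$ available pieces at random in each round. In round $r$, at most one of these pieces has $\theta_r$ in its range in row $r$. Therefore
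\[
\Pr\big(\theta_r\in I_r(P')\text{ for all }r\in U\big)\leq L^{-|U|}.
\]
If two closed intervals meet, then one of them contains the left endpoint of the other. Taking a union bound over $U$ and over the two roles of $P$ and $P'$, we get
\begin{equation}\label{eq:meet}
\begin{split}
\Pr\big(I_r(P)\cap I_r(P')\neq\emptyset\text{ for more than }\delta K/T\text{ rows }r\big)
&\leq 2\cdot 2^K L^{-\delta K/(2T)}\\
&\leq 2^{1+K-K(T+3)}\leq 2^{-KT-1}.
\end{split}
\end{equation}

By (\ref{eq:type})--(\ref{eq:meet}), there are two cells of the same type that lie in different segments and whose ranges meet in at most $\delta K/T$ rows. Discard these rows, and take the union of the two layered submatrices. One of them lies entirely to the left of the other, and they have the same sign matrix. In every remaining row, their ranges are disjoint, which determines the sign for the new digit. So the union is layered of height $j+1$, and it omits at most $(j+1)\delta K/T$ rows.
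\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:row}]
Put $\delta=\eps/5$ and $T=2\lceil s^2/\delta\rceil$. If $c$ is large enough, then
\[
18KT^3/\delta\leq c\eps^{-4}K(\log n)^6.
\]
Lemma \ref{lemma:layered} thus gives a layered submatrix of height $T$ with at least $(1-\delta)K$ rows. Apply Lemma \ref{lemma:upper} to its sign matrix, and then apply Claim \ref{claim:signs}. We obtain a row-monotone submatrix with $n$ columns and at least $(1-\delta)^2K/q$ rows. This is enough, because
\[
(1-\delta)^2>1-\frac{\eps}{2}\geq\frac1{1+\eps}.\qedhere
\]
\end{proof}

\section{Monotone matrices --- Proof of Theorem \ref{thm:main}}\label{sec:main}

In \cite{BST,CJRT}, the columns are made monotone first, which costs a square root in the number of rows. We only make the columns agree with each other, and apply the Erd\H{o}s--Szekeres theorem last. The square root is then taken after the loss of the factor $q$, so this factor is not squared.

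\begin{proof}[Proof of Theorem \ref{thm:main}]
Keep $K=\lceil(1+\eps)(n-1)^2q\rceil\leq 4n^3$ rows. Each column orders these rows by the size of its entries, and some set of at least $N/K!$ columns gives one and the same order. Since $\log K!=O(n^3\log n)$, Theorem \ref{thm:row} applies to these columns if $c$ is large enough. It gives a row-monotone submatrix with $n$ columns and more than $(n-1)^2$ rows.

By the Erd\H{o}s--Szekeres theorem, the first column of this submatrix is monotone on some $n$ rows. All of its columns order the rows alike, so they are all monotone on these $n$ rows, in the same direction. This is the required submatrix.

For the last statement of the theorem, take $\eps=1/((n-1)^2q)$.
\end{proof}

With more rows, the reduction of \cite{BST,CJRT} gives fewer columns. Let $K=2nq$, and take $K^2$ rows. Every column is monotone on some $K$ rows, and at least a $1/(2\binom{K^2}{K})$ fraction of the columns are monotone on the same $K$ rows in the same direction. Theorem \ref{thm:row} with $\eps=1$ then shows that $16n^4$ rows and $2^{O(n^2(\log n)^6)}$ columns suffice. In particular, the exponent $4$ in the bound on $M_2(n)$ from \cite{CJRT} can be replaced by $2$.

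\section{Lex-monotone matrices --- Proof of Theorem \ref{thm:lex}}\label{sec:lex}

We look for a scale at which the rows fall into groups, as they do in the construction of Section \ref{sec:lower}. Then either there are many groups, or some group is large.

\begin{proof}[Proof of Theorem \ref{thm:lex}]
Let $K=(n-1)^4q+1$, $T=2s^2K$ and $H=K^2T$. At the cost of a factor $K!$ in the number of columns, we may assume that all columns order the rows alike. Apply Lemma \ref{lemma:layered} with height $H$ and $\delta=1/(2K)$. This requires $2^{n^{O(1)}}$ columns and discards no row. So we may assume that the matrix is layered of height $H$.

For a block $P$, let $G(P)$ be the graph on the rows in which $r$ and $r'$ are adjacent if $I_r(P)$ meets $I_{r'}(P)$. If $P'\subset P$, then $G(P')$ is a subgraph of $G(P)$. If $P$ has height $h\geq T$, call the $2^T$ blocks of height $h-T$ inside it the \emph{parts} of $P$.

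Start with the block of all columns. As long as the current block has a part whose graph has fewer edges, pass to that part. This happens at most $\binom K2<K^2$ times. Hence we reach a block $P$ of height at least $T$, all of whose parts have the same graph $G=G(P)$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: every component of $G$ has at most $(n-1)^2$ vertices.}

Then $G$ has at least $K'=(n-1)^2q+1$ components. Choose $K'$ rows from distinct components. Their ranges on $P$ are pairwise disjoint. Choose one column from each part of $P$. The resulting matrix is layered of height $T$. By Lemma \ref{lemma:upper} and Claim \ref{claim:signs}, it has a row-monotone submatrix with $n$ columns and at least
\[
\Big(1-\frac1{2K}\Big)\frac{K'}{q}\geq\frac{K'-1/2}{q}>(n-1)^2
\]
rows. By the Erd\H{o}s--Szekeres theorem, the ranges of some $n$ of these rows form a monotone sequence of disjoint intervals. These rows give a lex-monotone submatrix.

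\medskip
\noindent\emph{Case 2: some component $U$ of $G$ has more than $(n-1)^2$ vertices.}

In each row, the parts of $P$ have disjoint ranges, so each row orders the parts linearly. Adjacent rows $r,r'$ give the same order. Indeed, for two distinct parts $D,D'$, pick
\[
a\in I_r(D)\cap I_{r'}(D)\qquad\text{and}\qquad a'\in I_r(D')\cap I_{r'}(D').
\]
Each of the two rows puts $D$ before $D'$ exactly when $a<a'$. As $U$ is connected, all rows of $U$ give the same order $\prec$.

There are $2^T\geq(nK)^2$ parts. By the Erd\H{o}s--Szekeres theorem, we can find parts $D_0\prec D_1\prec\dots\prec D_{nK-1}$ that appear in the matrix either from left to right or from right to left. We claim that if $r,r'\in U$ are at distance $d$ in $G$, then
\begin{equation}\label{eq:path}
\max I_r(D_i)<\min I_{r'}(D_j)\qquad\text{whenever }j\geq i+d+1.
\end{equation}
For $d=0$, this is the definition of $\prec$. For $d\geq1$, let $r''$ be a neighbour of $r'$ at distance $d-1$ from $r$. The ranges of $r''$ and $r'$ meet on $D_{j-1}$, so induction gives
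\[
\max I_r(D_i)<\min I_{r''}(D_{j-1})\leq\max I_{r'}(D_{j-1})<\min I_{r'}(D_j).
\]
This proves (\ref{eq:path}).

Choose one column from each of $D_0,D_K,\dots,D_{(n-1)K}$. All distances in $U$ are less than $K$. So by (\ref{eq:path}), on the rows of $U$, every entry of one chosen column is less than every entry of the next. Finally, all columns order the rows alike and $|U|>(n-1)^2$. By the Erd\H{o}s--Szekeres theorem, there are $n$ rows of $U$ on which all columns are monotone in the same direction. These rows and the chosen columns form a lex-monotone submatrix.
\end{proof}

\end{document}
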